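\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\fE}{\mathfrak E}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\dd}{\mathrm d}
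\numberwithin{equation}{section}

\title{Degeneration of the moduli space of irregular singular
$\lambda$-connections and the isomonodromic two-form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inaba and Komyo constructed a smooth family of moduli spaces of
$\lambda$-connections with generic ramified singularities, together with a
relative symplectic form. We extend this family, for arbitrary formal types,
to parameters at which the local exponents collide or the curve acquires nodes.
The extension is flat, surjective and log smooth, and the form extends to a
relative log symplectic form. After a generically finite base change, every
family has such an extension which is complete modulo scaling.
The relative form is the restriction of a closed logarithmic two-form with at
most a simple pole along $\lambda=0$. Its kernel is the isomonodromic
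deformation, and its polar part is given by Hitchin Hamiltonians.
\end{abstract}

\section{Introduction}

\subsection{Background}

Deligne and Simpson used $\lambda$-connections to join the Dolbeault and de Rham
moduli spaces in one algebraic family \cite{Si2}. In the presence of irregular
singularities, these spaces were constructed analytically by Biquard and Boalch
\cite{BB} for unramified types. Algebraic constructions are due to Inaba and
Saito \cite{IS} for generic unramified types and to Inaba \cite{In1,In2} for
generic ramified types. Inaba and Komyo \cite[Theorems 1.3 and 1.4]{IK} proved
that the generic ramified spaces form a quasi-projective family
$M^\alpha_{\mathrm{Hod}}\to\Lambda$, including $\lambda=0$, which is smooth and
has a relative symplectic form.

Their theorem is limited in two ways. First, the curve is fixed and $\Lambda$ is
an open set of exponents: the leading coefficients of different blocks must be
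distinct, and the first ramified coefficient of each block must be nonzero.
Second, the relative form is extended to a closed isomonodromic form only where
$\lambda\ne0$. The behaviour as $\lambda\to0$ is proposed in
\cite[Section 1.2]{IK} as a direction for further work.

Without irregular poles, degenerations of the curve are well studied. Gieseker's
degeneration \cite{Gi,NS,Ka} was adapted to Higgs bundles by Balaji, Barik and
Nagaraj \cite{BBN}, and its log symplectic form was found by Das \cite{Da}; see
also \cite{BDP}. Simpson \cite[Section 8]{Si2} proved Griffiths transversality
and regularity for the nonabelian Gauss--Manin connection of a projective
family, and Chen \cite{Ch} computed its limit at $\lambda=0$ for curves. On
smooth curves with poles, the symplectic nature of isomonodromy and its relation
to Hitchin systems appear in \cite{Bo,Kr,BF,In2}. Degenerations of irregular
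exponents have been analysed by explicit computation in rank two, for instance
by Chiba \cite{Chi} and Morbello \cite{Mo} for Painlev\'e equations.

In this paper we treat degenerations of the exponents, degenerations of the
curve and the limit $\lambda\to0$ together, in every rank and genus and for
every formal type.

\subsection{Main results}

We work over $\mathbb C$. Every formal type becomes unramified on a suitable
Galois cover of the curve, so we encode ramification by a group action.

\begin{Def}\label{def:family}
A \emph{family of irregular curves} over a smooth connected quasi-projective
variety $B^\circ$ consists of the following.
\begin{enumerate}
\item[(i)] A smooth projective curve $C\to B^\circ$ with connected fibres and a
fibrewise faithful action of a finite group $\Gamma$.
\item[(ii)] A nonempty finite $\Gamma$-stable set $P$ of disjoint sections.
\item[(iii)] Nonempty finite sets $Q_x\subset H^0(\cO(\infty x)/\cO)$ of
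\emph{exponents}, for $x\in P$, permuted by $\Gamma$. The pole order of each
difference $q-q'$ is required to be the same on all fibres.
\end{enumerate}
\end{Def}

Fix an integer $d$ and $\Gamma$-invariant positive integers $r_q$ with
$\sum_{q\in Q_x}r_q=r$ for all $x$. Let $V$ be the vector space of pairs
$(\lambda,\tau)$, where $\tau=(\tau_{x,q,j})_{1\le j\le r_q}$ is
$\Gamma$-invariant and
\begin{equation}\label{eq:fuchs}
 \lambda d+\sum\tau_{x,q,j}=0 .
\end{equation}

\begin{Def}\label{def:good}
A \emph{good parabolic $\lambda$-connection} is a $\Gamma$-equivariant vector
bundle $E$ of rank $r$ and degree $d$ on a fibre of $C$, with an invariant
$\lambda$-connection $\nabla$ having poles in $P$, such that:
\begin{enumerate}
\item[(i)] $\widehat E_x=\bigoplus_{q\in Q_x}E_q$, where $E_q$ has rank $r_q$
and $\nabla-\dd q$ restricts to a logarithmic $\lambda$-connection on $E_q$;
\item[(ii)] the spaces $E_q|_x$ carry full flags, permuted by $\Gamma$ and
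preserved by the residue, which acts by $\tau_{x,q,j}$ on the $j$-th graded line.
\end{enumerate}
We also fix the representations of the stabilizers on these lines and on the
fibres of $E$ at the remaining ramification points.
\end{Def}

Choose $\Gamma$-invariant rational weights $0<\alpha_{x,q,j}<1$, strictly
increasing in $j$. Stability is tested, with the parabolic slope, on subbundles
preserved by $\Gamma$ and $\nabla$. We assume that $\alpha$-semistability implies
$\alpha$-stability, as it does for generic $\alpha$. Let
\[
 M\longrightarrow B^\circ\times V
\]
be the moduli space of stable objects. The family $M^\alpha_{\mathrm{Hod}}\to\Lambda$
of \cite{IK} is a special case (Proposition~\ref{prop:compare}).

Let $B\supset B^\circ$ be smooth and quasi-projective, with simple normal
crossing complement $\Delta$. We write $z$ for a local coordinate along a
section $x$.

\begin{Def}\label{def:model}
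The family has a \emph{nodal model} over $B$ if the following hold.
\begin{enumerate}
\item[(i)] $C$ extends to a projective nodal $\Gamma$-curve over $B$, with
disjoint sections $P$ in the smooth locus, and the exponents extend as sections
of $\cO(\infty x)/\cO$. The stabilizer of a component of a fibre acts faithfully
on it, and the stabilizer of a node preserves its branches.
\item[(ii)] Locally on $B$, each nonzero difference of exponents has the form
\[
 q-q'=\sum_{j=1}^k b_j\,(\rho/z)^j,
\]
with $\rho$ and the $b_j$ regular and $b_k$ invertible.
\item[(iii)] Let $az^{-k}$ and $a'z^{-k'}$ be taken from the leading terms of
the differences at $x$ and the constant $1$. Locally on $B$, if $k=k'$ then one
of $a,a'$ divides the other. If $k>k'$, then $a/a'$ is a unit times the
$(k-k')$-th power of a rational function, called a \emph{scale}. The scales at
$x$, together with $1$, are totally ordered by divisibility.
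\end{enumerate}
\end{Def}

The case $\Delta=\emptyset$ is allowed. Along $\Delta$ the leading coefficients
may vanish, which is what the definition of $\Lambda$ excludes. For example, for
exponents $a_i/z$ on a fixed curve one can take for $B$ a suitable blow-up of the
whole space of the $a_i$ along the diagonals. Theorem~\ref{thm:complete} shows
that nodal models always exist after rescaling and base change.

Put $S=B\times V$. Logarithmic notions refer to the preimages of $\Delta$, and
$\Theta$ denotes sheaves of logarithmic vector fields. The part lying over
$B^\circ$ is called the \emph{interior}. Our first result extends the main
theorem of \cite{IK} across $\Delta$.

\begin{Thm}\label{thm:main}
Given a nodal model over $B$, the family $M\to B^\circ\times V$ extends to a
quasi-projective morphism $\pi\colon\cM\to S$ with the following properties.
\begin{enumerate}
\item[\textup{(1)}] $\pi$ is log smooth and flat, with reduced fibres.
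\item[\textup{(2)}] $\pi$ is surjective unless $M$ is empty.
\item[\textup{(3)}] There is a closed nondegenerate form
$\omega\in H^0(\cM,\Omega^2_{\cM/S}(\log))$. In the setting of \cite{IK}, it
extends a nonzero constant multiple of the relative symplectic form constructed
there.
\end{enumerate}
\end{Thm}

The new fibres parametrize $\lambda$-connections on curves in which each pole
is replaced by a chain of projective lines. Our second result concerns the
directions along $B$.

\begin{Thm}\label{thm:iso}
There is an $\cO_\cM$-linear map $\mathsf L\colon\pi^*\Theta_B\to\Theta_{\cM/V}$
with the following properties.
\begin{enumerate}
\item[\textup{(1)}] $\dd\pi\circ\mathsf L=\lambda$ and
$[\mathsf L\xi,\mathsf L\xi']=\lambda\mathsf L[\xi,\xi']$ for local sections
$\xi,\xi'$ of $\Theta_B$. On the interior, $\lambda^{-1}\mathsf L$ is the
isomonodromic deformation.
\item[\textup{(2)}] The form $\Omega$ on $\{\lambda\ne0\}$, relative over $V$,
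which restricts to $\omega$ and has the image of $\mathsf L$ as kernel, is
closed. Moreover $\lambda\Omega\in H^0(\cM,\Omega^2_{\cM/V}(\log))$.
\item[\textup{(3)}] On $\{\lambda=0\}$ the fields $\mathsf L\xi$ are vertical
and commute. On the interior they are the Hamiltonian fields of the functions
$H_\xi$ of the spectral curve given in \eqref{eq:ham}.
\end{enumerate}
\end{Thm}

Thus the isomonodromy equations are regular singular along $\Delta$ wherever
$\lambda\neq0$, and have at most one further order of pole along $\lambda=0$.
That pole is present as soon as some $H_\xi$ is nonconstant on a fibre.

Our third result says that no limit is missing. Call a quasi-projective variety
with a $\Gm$-action \emph{semiprojective} if its fixed locus is proper and
$\lim_{c\to0}c\cdot m$ exists for every point $m$.

\begin{Thm}\label{thm:complete}
Let any family of irregular curves over a variety $T$ be given. There are a
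dominant generically finite morphism $T'\to T$, an integer $\kappa\ge1$ and an
equivariant open embedding $T'\times\Gm\subset B$, with $B$ semiprojective, such
that the following hold. Here $t$ is the coordinate of $\Gm$.
\begin{enumerate}
\item[\textup{(1)}] The family with exponents $t^\kappa q$ has a nodal model
over $B$.
\item[\textup{(2)}] $\cM$ is semiprojective for the action
$\nabla\mapsto c^\kappa\nabla$.
\item[\textup{(3)}] The points of $\cM$ without a limit as $c\to\infty$ form an
open set. It has a proper geometric quotient, which contains the moduli space
over $T'\times V$ as a dense open subset.
\end{enumerate}
If the pointed $\Gamma$-curve is constant, as in \cite{IK}, then $T'\to T$ can
be taken finite and surjective.
\end{Thm}

The base in Theorem~\ref{thm:complete} is not canonical, and $\cM$ depends on an
auxiliary polarization. A degenerating path of exponents may have to be
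rescaled, so that a path of de Rham spaces can have its limit over $\lambda=0$.
For nongeneric $\alpha$, the stable locus is open in the moduli space for a
nearby generic weight. Everything except surjectivity and completeness then
follows by restriction.

\subsection{The organization of this paper}

In Section~\ref{sec:op} we compare our objects with those of \cite{IK}. We then
construct a nodal curve $\cC$ and a sheaf of algebras $\cD$ on it whose modules
are the limits of good $\lambda$-connections. In Section~\ref{sec:moduli} we
construct the moduli space of stable $\cD$-modules and its Gieseker modification
$\cM$. Section~\ref{sec:def} proves Theorem~\ref{thm:main}~(1), (3) and
Theorem~\ref{thm:iso}. Section~\ref{sec:complete} proves
Theorem~\ref{thm:main}~(2) and Theorem~\ref{thm:complete}.

\section{Exponents on a nodal curve}\label{sec:op}

\subsection{Relationship with parabolic frames}

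We use the classical splitting lemma. If
$\nabla=\lambda\dd+\diag(\dd q)+N\,\dd z/z$ with $N$ regular, and the differences
of distinct $q$ have invertible leading coefficients, then a gauge
transformation $1+\phi$ with $\phi\equiv0\pmod z$ makes $\nabla$ block diagonal.
This holds over any $\mathbb C$-algebra, because the equation for the
off-diagonal matrix $\phi$ is a $z$-adic contraction.

\begin{Prop}\label{prop:compare}
The family $M^\alpha_{\mathrm{Hod}}\to\Lambda$ of \cite{IK} is isomorphic to
$M\to B^\circ\times V$ for suitable data.
\end{Prop}

\begin{proof}
Consider a pole $x$ of order $m\ge2$ on the curve $X$ of \cite{IK}, with blocks
of ranks $r_i$ and exponents $\nu_i(w)$, where $w^{r_i}=z$. Locally on the
parameter scheme, a parabolic frame gives an identification
\[
 E|_{mx}\cong\bigoplus_i\cO_{mx}[w]/(w^{r_i}-z)
\]
under which $\nabla|_{mx}$ is multiplication by $\bigoplus\nu_i$. Indeed, the
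filtration splits because the blocks have distinct leading eigenvalues. The
frame is unique when it exists, because the coefficient of $\dd z/z^m$ in $\nu_i$
generates the $i$-th algebra.

Let $e$ be the least common multiple of all the $r_i$. Take a cyclic cover
$C\to X$ of degree $e$, totally ramified at these poles and unramified at the
simple poles. Let $P$ be the preimage of all the poles, and put
$\zeta=z^{1/e}$. Over $x$, take the exponents $q$ for which $\dd q$ is the
nonlogarithmic polar part of a branch of some $\nu_i$. The genericity conditions
of \cite{IK} imply that their differences have constant pole orders. Over a
simple pole take the single exponent $0$.

Lift the identification above to $\widehat E_x$, and replace the pullback of $E$
by the lattice with basis $\zeta^{-ke/r_i}\otimes w^k$, $0\le k<r_i$. This
lattice is a product of copies of $\cO[[\zeta]]$, one for each branch. On it,
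$\nabla$ is $\diag(\dd q)$ plus a logarithmic term with diagonal residues
$e(\Res\nu_{i,0}-\lambda(r_i-1)/2r_i)$, where $\nu_{i,0}$ is the part of $\nu_i$
not involving $w$. By the splitting lemma it is good.

Conversely, take a good object with these residues and with trivial isotropy on
the $E_q|_x$ and outside $P$. Its invariants have rank one over $\cO[[w]]$ in
each block. There the polar part of $\nabla$ is $\nu_i+N\,\dd z/z$, with $N$
constant, lower triangular and of trace zero. So $N$ is orthogonal to the
centralizer of the leading term of $\nu_i$, and a gauge transformation
$1+z^{m-1}\gamma$ removes it. This gives the frame. The two constructions are
mutually inverse and work in families.

Finally, an invariant subbundle is formally a sum of whole blocks at $x$. Each
block therefore adds a fixed rational number to its parabolic degree. Any such
number is realized upstairs by multiplying the lattices $E_q$ by a power of
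$\zeta$ and choosing a weight in $[0,1)$. A small common shift makes all the
weights positive without affecting stability.
\end{proof}

\subsection{The curve $\cC$}

Fix a nodal model and pull it back to $S$. Let $\cC\to S$ be the blow-up of $C$
along the ideals $(z,\rho)$, where $\rho$ runs over the scales at the sections
$x$; a scale with regular inverse imposes nothing. Locally on $S$, order the
regular scales as $1=\rho_0\mid\rho_1\mid\dots\mid\rho_l$ and put
$u_j=z/\rho_j$. The charts are given by
\[
 u_j\cdot u_{j+1}^{-1}=\rho_{j+1}/\rho_j .
\]
Hence $\cC$ is a nodal $\Gamma$-curve, equal to $C$ on the interior. A fibre is
obtained by attaching at each $x$ a chain of projective lines, which we call
\emph{bubbles}. The chain ends at the marked section $\sigma_x=\{u_l=0\}$.

Let $\cK$ be the relative dualizing sheaf and $\cK^{\log}=\cK(\sum\sigma_x)$.
Near the chain, $\cK^{\log}$ is generated by $\dd z/z$, with dual vector field
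$\vartheta=z\partial_z$. We represent exponents locally by polynomials in
$z^{-1}$.

For a point $y\in\cC$ over $x$, write $q\sim_yq'$ if $q-q'$ is regular at $y$.
Let $Q_y$ be the set of classes. For $y$ not over $P$, put $Q_y=\{0\}$. If
$q\not\sim_yq'$, then Definition~\ref{def:model}~(ii) gives
\begin{equation}\label{eq:g}
 \vartheta(q-q')=\frac{\text{unit}}{g_{qq'}},\qquad g_{qq'}=(z/\rho)^k,\qquad
 g_{qq'}(y)=0 .
\end{equation}
By Definition~\ref{def:model}~(iii), the $g_{qq'}$ are totally ordered by
divisibility near $y$. The classes are constant along a component of a fibre
away from the nodes and marked points. On $\sigma_x$ they are singletons.

\subsection{The algebra $\cD$}

Away from the chains, let $\cD$ be the algebra whose modules are the
$\lambda$-connections with values in $\cK$. Near the chain at $x$, let $p$ be a
symbol with $[p,f]=\lambda\vartheta(f)$, and put
\[
 p_q=p-\vartheta(q),\qquad
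 \cD=\bigcap_{q\in Q_x}\cO[p_q]\ \subset\ \cO[z^{-1}][p].
\]
Each $\cO[p_q]$ is the algebra of $\lambda$-connections with values in
$\cK^{\log}$, twisted by $\dd q$. So the definition is independent of $z$ and of
the representatives $q$, and gives a quasi-coherent $\Gamma$-equivariant sheaf
of algebras.

For $\lambda=0$, $\Spec\cD$ is a family of surfaces of Danielewski--Fieseler
type \cite{Fi}; compare the spectral surfaces of \cite{DDP}. The next proof is a
noncommutative form of their construction by affine modifications.

\begin{Lem}\label{lem:D}
The algebra $\cD$ is locally finitely generated over $\cO$. If $Q_y$ has at
least two elements, let $h$ be the $g_{qq'}$ which divides all the others. Then,
near $y$,
\[
 \cD/h^n\cD\xrightarrow{\ \sim\ }\prod_{q\in Q_y}\cO[p_q]/h^n\cO[p_q]
 \qquad(n\ge1).
\]
If $Q_y$ has one element, then $\cD=\cO[p_q]$ near $y$.
\end{Lem}

\begin{proof}
The last assertion is clear. Let $R$ be the ring of an affine neighbourhood of
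$y$, which we shrink when necessary. List the $g_{qq'}$, up to units, as
$g_1,\dots,g_{m-1}$, and put $g_m=1$. Order them so that $h_i=g_i/g_{i+1}$ is
regular and vanishes at $y$. Write $q\sim_iq'$ if $g_i\vartheta(q-q')$ is
regular, and put
\[
 \cD^i=\bigcap_qR[g_ip_q].
\]
Then $\cD^1=R[g_1p_q]$ for any $q$, and $\cD^m=\cD$. The $h_i$ are
eigenfunctions of $\vartheta$, so conjugation by them preserves all these rings.
We prove by induction that $\cD^{i+1}$ is finitely generated and that
\begin{equation}\label{eq:ind}
 \cD^{i+1}/h_i\cD^{i+1}\xrightarrow{\ \sim\ }
 \prod_{Q_x/\sim_{i+1}}(R/h_i)[g_{i+1}p_q].
\end{equation}

Write $h=h_i$. The ring $\cD^i/h\cD^i$ embeds in $\prod_qR[g_ip_q]/h$, which is
commutative because $h$ divides $g_i$. So it is a commutative $R/h$-algebra of
finite type. By the previous step, or trivially if $i=1$, its fibre at $y$ is a
disjoint union of affine lines indexed by $Q_x/\!\sim_i$.

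The evaluation $g_ip_q\mapsto0$ with values in $R/h$ depends only on the
$\sim_{i+1}$-class of $q$. By \eqref{eq:g}, different classes give different
points of the fibre. By Nakayama's lemma we get a surjection
\[
 \cD^i\longrightarrow\prod_{Q_x/\sim_{i+1}}R/h .
\]
Its kernel $I$ is finitely generated as a left ideal and is stable under
conjugation by $h$. Since the target is flat over $R/h$, the fibre of
$I/(I^2+h\cD^i)$ at $y$ is the conormal module of these points. Hence
$I=\cD^i\eta+I^2+h\cD^i$ for some $\eta$ with a simple zero at each of them.

Let $\cD'$ be the ring generated by the $\cD^i$-bimodule $J=h^{-1}I$. It is
finitely generated, and $\cD^i\subset\cD'\subset\cD^{i+1}$. Put
$\zeta=h^{-1}\eta$. We have $I\subset h\cD'$ and $h^{-1}I^2\subset h\cD'$, so
\[
 J\subset\cD^i\zeta+\cD^i+h\cD' .
\]
It follows that $\cD'/h\cD'$ is the sum of the $(\cD^i/I)\zeta^n$ for $n\geq0$.
In each factor on the right of \eqref{eq:ind}, $\zeta$ has degree one with
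invertible leading coefficient. Therefore $\cD'/h\cD'$ maps bijectively onto
that product. In particular $\cD'\cap h\cD^{i+1}=h\cD'$. As
$\cD^{i+1}\subset\cD'[h^{-1}]$, we conclude that $\cD'=\cD^{i+1}$, and
\eqref{eq:ind} follows.

The statement modulo $h^n$ follows from the case $n=1$, since the rings have no
$h$-torsion.
\end{proof}

The isomorphism of Lemma~\ref{lem:D} is preserved by base change. Its central
idempotents give the following.

\begin{Cor}\label{cor:dec}
Let $T$ be a noetherian $S$-scheme and $F$ an $\cO$-coherent $\cD_T$-module. At
each point $y$ of $\cC_T$ there is a unique decomposition
\[
 \widehat F_y=\bigoplus_{q\in Q_y}F_q
\]
with $\cK^{\log}$-valued $\lambda$-connections $\nabla_q$ on the summands, such
that $\cD$ acts on $F_q$ through $\cO[p_q]$ with $p_q=\nabla_q(\vartheta)$. It is
already defined on the $h$-adic completion of a neighbourhood of $y$.
\end{Cor}

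We write $e_q$ for the projectors. A change of representative is governed by
$\nabla_{q'}=\nabla_q+\dd(q-q')$. By uniqueness, the decomposition at $y$ refines
the one at any generization of $y$. On the interior, a $\cD$-module structure on
a vector bundle is the same as a $\lambda$-connection with a decomposition as in
Definition~\ref{def:good}~(i).

\section{Moduli space of degenerate $\lambda$-connections}\label{sec:moduli}

\subsection{Stable $\cD$-modules}

Fix a $\Gamma$-linearized relatively ample $\cO(1)$ on $\cC$. For a sheaf on a
fibre write $\chi(F(n))=\mult(F)n+\chi(F)$.

An \emph{object} over $T$ is a $\Gamma$-equivariant $\cD_T$-module $F$, coherent
over $\cO$ and flat over $T$, with flags in the $F_q|_{\sigma_x}$. Its fibres are
required to be torsion-free, of rank $r$ on every component, with the Euler
characteristic of a bundle of degree $d$. The ranks $r_q$, the residues and the
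isotropy are as in Definition~\ref{def:good}.

For $0\le a<1$, consider the submodule $F^{>a}$ of sections whose values at the
marked points lie in the flag steps of weight $>a$. These form a finite chain
$F=F^0\supset\dots\supset F^l$, which determines the flags. For a subsheaf $F'$
put
\[
 \chi_\alpha(F')=\int_0^1\chi(F'\cap F^{>a})\,\dd a
 =\sum_i\epsilon_i\,\chi(F'\cap F^i),\qquad\epsilon_i>0 .
\]
Call $F$ \emph{stable} if every nonzero proper saturated $\Gamma$-stable
$\cD$-submodule has smaller $\chi_\alpha/\mult$. On the interior this is
$\alpha$-stability.

Equality of slopes is a nontrivial affine condition on $\alpha$. Indeed, $F'$
meets each graded line in dimension $0$ or $1$, whereas
$0<\mult(F')/\mult(F)<1$. These conditions form a locally finite set of
hyperplanes. Moving $\alpha$ slightly does not change $M$, so we may assume that
equality never occurs.

\begin{Prop}\label{prop:N}
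Stable objects have a quasi-projective fine moduli scheme $N\to S$, whose
interior is $M$.
\end{Prop}

\begin{proof}
We combine Simpson's boundedness argument \cite{Si1} with the method of
\'Alvarez-C\'onsul and King \cite{AK}. By Lemma~\ref{lem:D}, $\cD$ is generated
by its operators of order at most some $k$. Let $\cW$ be the coherent bimodule
of operators of order at most $rk$. For a subsheaf $G$ of an object, the
saturation of $\cW G$ is a $\cD$-submodule, because the generic ranks can
increase at most $r$ times.

The order filtration of $\cW$ shows that $\cW G$ is an iterated extension of
quotients of sums of copies of $G(-b)$, with $b$ fixed. Take for $G$ the maximal
destabilizing $\cO$-submodule of a stable $F$. Stability bounds the slope of
$\cW G$, hence that of $G$. So the sheaves $F$ form a bounded family
\cite[Theorem 1.1]{Si1}.

On a given flat family, the linear maps $\cW\otimes F\to F$ form an affine
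scheme of finite type over the parameter scheme. The relations of $\cD$ and
equivariance cut out a closed subscheme. The flags form a projective scheme, and
stability is open by the usual argument with Quot schemes. Stable objects have
only scalar endomorphisms. Trivializing one graded line of a flag therefore
gives a fine moduli algebraic space $N$ of finite type.

For $n\gg0$, every stable $F$ and every $F'$ as in the definition of stability
satisfy
\begin{equation}\label{eq:LP}
 \frac{\sum\epsilon_ih^0((F'\cap F^i)(n))}{\mult F'}
 <\frac{\sum\epsilon_ih^0(F^i(n))}{\mult F}.
\end{equation}
For $F'$ of sufficiently negative slope this is the Le Potier--Simpson estimate.
The other $F'$ form a bounded family, for which $h^0=\chi$; see the proof of
\cite[Theorem 4.4.1]{HL}.

Take $m\gg n$. Form a quiver representation with spaces $X_i=H^0(F^i(n))$ and
$X_\infty=H^0(F(m))$. Its arrows are the inclusions $X_i\to X_0$, the elements
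of $\Gamma$, and the maps $X_0\to X_\infty$ given by global generators of the
direct image of $\cO(m)\otimes\cW\otimes\cO(-n)$. Such generators exist after
twisting $\cO(1)$ by an ample bundle from $S$.

This representation recovers $F$ by Grothendieck's embedding of the Quot scheme.
It then recovers the $F^i$, the action of $\Gamma$ and the map
$\cW\otimes F\to F$. The same holds in families, so the construction is fully
faithful.

Let $X'$ be a proper subrepresentation with $X'_0\ne0$. Let $G$ be the subsheaf
generated by $X_0'$, and $F'$ the saturation of $\cW G$. Then
$X'_i\subset H^0((F'\cap F^i)(n))$. Since the $G$ form a bounded family,
\[
 \dim X'_\infty\ge h^0((\cW G)(m))=m\mult F'+O(1)
\]
uniformly. Either \eqref{eq:LP} applies, or $F'=F$ and some $X'_i\ne X_i$. In
both cases $\sum\epsilon_i\dim X'_i/\dim X'_\infty$ is smaller than the same
ratio for $X$. This is also true if $X'_0=0$. So $X$ is stable in the sense of
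King, and stable representations have a quasi-projective moduli scheme $N'$
\cite{Ki}. We obtain a monomorphism $N\to S\times N'$ of finite type. By
Zariski's main theorem, $N$ is a quasi-projective scheme.
\end{proof}

\begin{Lem}\label{lem:langton}
Let $R$ be a discrete valuation ring over $S$, with fraction field $K$. A stable
object $F_K$ extends to a stable object over $R$ if it has a $\cD$-stable
lattice at every generic point of the special fibre of $\cC_R$.
\end{Lem}

\begin{proof}
Summing translates, we may assume that the lattices are $\Gamma$-stable. The
sections of $F_K$ lying in them form a coherent $\cD$-module with torsion-free
special fibre. The flags extend by saturation.

Apply Langton's argument \cite{La}, \cite[Theorem 2.B.1]{HL} to the chain
$F^\bullet$. The maximal destabilizing subobject of the special fibre is stable
under $\Gamma$ and $\cD$, so the elementary modification along it is again an
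object. If the process did not stop, it would give a destabilizing quotient over
the completion of $K$, with kernel stable under $\Gamma$ and $\cD$. This
contradicts the stability of $F_K$.
\end{proof}

\subsection{Construction of $\cM$}

We remove the singularities of the sheaves as Gieseker and Nagaraj--Seshadri do
\cite{Gi,NS}. Let $G\to\cC\times_SN$ be the Grassmannian of rank $r$ locally
free quotients of the universal sheaf. On the interior $G$ is the curve itself,
which gives a section of $\Hilb(G/N)$ over $M$. Define $\cM$ to be the schematic
closure of this section. It is projective over $N$.

A point of $\Hilb(G/N)$ consists of an object $F$ and a subscheme
$\widetilde C\subset G$. Write $\mu\colon\widetilde C\to\cC_s$ for the projection
and $E$ for the tautological bundle.

\begin{Def}\label{def:gies}
A closed point of $\Hilb(G/N)$ is a \emph{Gieseker point} if:
\begin{enumerate}
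\item[(i)] $\widetilde C$ is $\Gamma$-stable, $\mu$ replaces some nodes by
chains of projective lines, and the stabilizer of each node acts on its two
branches by inverse characters;
\item[(ii)] $F\to R\mu_*E$ is an isomorphism;
\item[(iii)] over the completion at each node of $\cC_s$, the pullbacks of the
$e_q$ and $\nabla_q$ preserve the kernel of $\mu^*F\to E$.
\end{enumerate}
\end{Def}

\begin{Lem}\label{lem:gies}
Every closed point of $\cM$ is a Gieseker point.
\end{Lem}

\begin{proof}
Reach the point by an arc $\Spec\mathbb C[[\varpi]]$ whose generic point is in
the interior. A node then has equation $uu'=\varpi^e$, with $u$ an eigenfunction
of its stabilizer. The sheaf $F$ is reflexive, so formally it is a direct sum of
ideals $(u,\varpi^b)$ with $0\le b<e$.

The closure of the generic fibre in $G$ is the blow-up of the product of these
ideals. It inserts a reduced chain with coordinates $u/\varpi^b$, which gives
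(i). The bundle $E$ is $\mu^*F$ modulo torsion, which gives (iii). Finally,
$\mu_*E=F$ by reflexivity, and $R^1\mu_*E=0$ since $E$ is a quotient of
$\mu^*F$. Restriction to the special fibre gives (ii).
\end{proof}

Let $\fE\to S$ be the stack of flat equivariant families of modifications as in
(i). We use its standard description \cite{Gi,NS,Ka,ACFW}. It is algebraic. At a
modification inserting $l_y$ lines at a node $y$ with equation $uu'=s_y$, it is
\'etale locally $[S'/\mathbb T]$, where
\begin{equation}\label{eq:chart}
 S'=\{\,s_{y,0}\,s_{y,1}\cdots s_{y,l_y}=s_y\ \text{ for all }y\,\}
\end{equation}
and $\mathbb T$ is the torus rescaling the $s_{y,i}$ with their products fixed.
Here $y$ runs over the $\Gamma$-orbits of nodes, because equivariant deformations
form the fixed locus of the versal deformation and the stabilizers fix the
$s_{y,i}$.

Each $s_y$ is a unit times a monomial in the equations of $\Delta$. Hence $\fE$
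is normal and is log \'etale and flat over $S$, with reduced fibres. The sheaf
$\cK$ pulls back to the dualizing sheaf of the modification, and we keep the same
letter for it. By Lemma~\ref{lem:gies} there is a morphism $\cM\to\fE$.

\section{Deformation theory}\label{sec:def}

\subsection{Log smoothness of $\cM$ over $S$}

Fix a Gieseker point $m$. Let $\Sigma\subset\widetilde C$ be a finite
$\Gamma$-stable set containing the nodes and marked points, with affine
complement $U$ on which $\det E$ is trivial.

Consider deformations of $m$ over an Artin ring $A$ which satisfy
Definition~\ref{def:gies}. Such a deformation is the same as a point of $\fE(A)$
together with the following equivariant \emph{local data}.
\begin{enumerate}
\item[(D1)] On each component of $U_A$, a vector bundle graded by the classes of
exponents there, with a $\lambda$-connection $\nabla_q$ on each summand.
\item[(D2)] At each $y\in\Sigma$, a free module over the complete local ring,
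graded by $Q_{\mu(y)}$, with $\cK^{\log}$-valued $\lambda$-connections
$\nabla_q$. At marked points it has flags and the prescribed residues.
\item[(D3)] On each punctured branch $\Spec A(\!(w)\!)$, an isomorphism of the
two under which the second grading refines the first and
$\nabla_{q'}=\nabla_q+\dd(q-q')$.
\end{enumerate}
Indeed, Corollary~\ref{cor:dec} and Definition~\ref{def:gies}~(iii) provide these
data. On the open part of a bubble, the function $h$ of Lemma~\ref{lem:D} is
nilpotent, so the decomposition there is algebraic. Conversely, formal gluing
gives a bundle $E$. The algebra $\cD$ acts compatibly on all the pieces through
the $\cO[p_q]$, hence on $\mu_*E$. This sheaf is flat, and it generates $E$ and
embeds the curve in $G$, because this is so at $m$.

\begin{Prop}\label{prop:smooth}
Every Gieseker point lies in $\cM$, and $\cM\to\fE$ is smooth.
\end{Prop}

\begin{proof}
Take a small extension $A'\to A$ with one-dimensional kernel, and a lift of the
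point of $\fE$. We show that the local data lift.

The data (D1), (D2) and the graded isomorphisms in (D3) lift separately. They
lift equivariantly by averaging. The failure of the lifted isomorphisms to
respect the connections is an invariant element $o\in\mathfrak b\otimes\cK$.
Here $\mathfrak b$ is the sum, over the punctured branches of the closed fibre,
of the endomorphisms of $E$ preserving the grading (D1).

By changing the lifts we can add to $o$ any invariant element of the sum
$\mathfrak i$ of three subspaces:
\begin{enumerate}
\item[(a)] the graded forms on $U$;
\item[(b)] the graded forms at the points of $\Sigma$ with values in
$\cK^{\log}$ and strictly triangular residue at the marked points;
\item[(c)] $\nabla\mathfrak b$.
\end{enumerate}
Suppose that two classes are separated at $y$ but not along a branch at $y$.
Then $\vartheta(q-q')$ has a pole on that branch, so $\nabla$ is bijective on
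the corresponding off-diagonal block over $\mathbb C(\!(w)\!)$. Thus
$\mathfrak i$ contains all forms which vanish to high order.

An invariant functional vanishing on $\mathfrak i$ is therefore
$\sum\Res\Tr(\phi\,\cdot)$ for some invariant $\phi\in\mathfrak b$. By (a) and
duality, $\phi$ extends over $U$. By (c) it is horizontal, hence diagonal for
the finer gradings. By (b) it is regular at $\Sigma$ and preserves the flags. So
$\phi$ is an endomorphism of the stable object $\mu_*E$, that is, a scalar.

It remains to prove $\sum\Res\Tr(o)=0$. Compare the two lifted connections on
the determinant, using a generator over $U$. The exact forms $\dd(q-q')$ have no
residue. The connection on $U$ contributes zero by the residue theorem. The
connection forms at a node contribute opposite residues on its two branches. The
transition functions and the marked points contribute
$\pm(\lambda d+\sum\tau_{x,q,j})$, which is zero by \eqref{eq:fuchs}. So the
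data lift.

Now let $\widehat\cO$ be the complete local ring of $\Hilb(G/N)$ at $m$, and let
$I_0$ be its ideal of elements killed by a power of an equation of $\Delta$.
Stability under $\Gamma$ and condition (iii) are closed conditions, the latter
being the vanishing of linear maps to the flat sheaf $E$. Let $I$ be the ideal
they define. Both conditions hold over $\widehat\cO/I_0$, where the kernel of
$\mu^*F\to E$ is the torsion. So $I\subset I_0$. We have just shown that
$\widehat\cO/I$ is formally smooth over $\fE$, hence flat over $S$. So $I=I_0$,
and $\widehat\cO/I$ is the complete local ring of $\cM$.
\end{proof}

Together with \eqref{eq:chart}, this proves Theorem~\ref{thm:main}~(1). It also
shows that $\cM$ is normal and that $\Theta_{\cM/S}=T_{\cM/\fE}$.

\subsection{Relative symplectic form}

Let $f\colon\widetilde\cC\to\cM$ be the universal modified curve, with its bundle
$E$ and meromorphic $\lambda$-connection $\nabla$. The scheme $\widetilde\cC$ is
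normal. Since $E$ is $\mu^*F$ modulo torsion, its completed stalks inherit the
decompositions of Corollary~\ref{cor:dec}.

Let $\cP\subset\mathcal End(E)$ consist of the endomorphisms whose diagonal
blocks preserve the flags along the $\sigma_x$. Let $\cN=\cP^\vee\otimes\cK$. It
consists of the sections of $\mathcal End(E)\otimes\cK^{\log}$ with block
diagonal, strictly triangular residue. Define complexes in degrees $0,1$ by
\[
 \cF_-=\bigl[\cP\cap\nabla^{-1}\cN\xrightarrow{\nabla}\cN\bigr],\qquad
 \cF_+=\bigl[\cP\xrightarrow{\nabla}\cN+\nabla\cP\bigr].
\]
Modulo $\cN$, the map $\nabla$ is $\cO$-linear on $\cP$. So all the terms are
coherent, and $\cF_-\subset\cF_+$ is a quasi-isomorphism.

Complete at a closed point. On diagonal blocks, $\nabla\cP\subset\cN$. Let
$\mathcal H$ be an off-diagonal block, $g=g_{qq'}$, and $w$ an equation of the
marked sections, which is a unit away from them. By \eqref{eq:g},
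$\nabla(\vartheta)$ is a unit times $g^{-1}(1+g\nabla')$, where $\nabla'$
preserves every $g^n\mathcal H$ and $wg^n\mathcal H$. So the corresponding parts
of $\cF_-$ and $\cF_+$ are
\begin{equation}\label{eq:off}
 wg\mathcal H\xrightarrow{\ \sim\ }w\mathcal H\,\frac{\dd z}z,\qquad
 \mathcal H\xrightarrow{\ \sim\ }g^{-1}\mathcal H\,\frac{\dd z}z .
\end{equation}
Hence all the terms are locally free, and the trace identifies $\cF_\pm^1$ with
$(\cF^0_\mp)^\vee\otimes\cK$.

\begin{Prop}\label{prop:tangent}
We have $\Theta_{\cM/S}\cong(R^1f_*\cF_+)^\Gamma$, and the trace defines a
perfect pairing $\omega$ on this bundle.
\end{Prop}

\begin{proof}
Take a section of $T_{\cM/\fE}$ over an affine open set. It is a first order
deformation of $(E,\nabla)$ and the flags on the constant curve. Locally on the
curve, trivialize the deformation of $E$ so that the flags are constant after
projection to the original blocks. Such trivializations form a torsor under
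$\cP$, and the connection becomes $\nabla+\varepsilon v$.

The deformed connection has the required formal decompositions and residues
exactly when a regular off-diagonal gauge transformation makes $v$ a diagonal
section of $\cN$. By \eqref{eq:off} this means $v\in\cF_+^1$. Conversely, any
cocycle of $\cF_+$ gives a deformation stable under $\cD$. An invariant cocycle
thus defines a point of $\Hilb(G/N)$, which lies in $\cM$ because its parameter
ring has no torsion along $\Delta$. This proves the first claim.

On a closed fibre the off-diagonal parts remain acyclic. So an invariant
horizontal section of $\cF^0_\pm$ is an endomorphism of the stable object, and
$(\mathbb H^0)^\Gamma=\mathbb C$. The pairing
\[
 \cF_-\otimes\cF_+\longrightarrow[\cO\xrightarrow{\lambda\dd}\cK]
\]
is perfect on the hypercohomology of each fibre, by Serre duality and the five
lemma. Hence $(\mathbb H^2)^\Gamma=\mathbb C$ also, and the dimension of
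$(\mathbb H^1)^\Gamma$ is locally constant. The direct images therefore commute
with base change. As $\cF_-$ and $\cF_+$ are quasi-isomorphic, the second claim
follows.
\end{proof}

On the interior, use the covering by $U$ and the formal discs at $\Sigma$. A
cocycle of $\cF_-$ is a collection $(\psi_y,v_U,v_y)$ with
$v_y-v_U=\nabla\psi_y$. We normalize the sign of $\omega$ by
\begin{equation}\label{eq:omega}
 \omega\bigl((\psi,v),(\psi',v')\bigr)
 =\sum_y\Res_y\Tr(\psi_yv'_y-v_U\psi'_y).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main} (3)]
It suffices to check skew-symmetry and closedness on interior fibres. Over the
formal neighbourhood of a point of such a fibre, trivialize $E$ on $U$, and on
the discs compatibly with the blocks and flags. Let $A_U,A_y$ be the connection
matrices and $\gamma_y$ the transition matrices, so that
$A_y=\gamma_y^{-1}A_U\gamma_y+\lambda\gamma_y^{-1}\dd\gamma_y$.

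Write $\delta$ for the differential along the moduli space. Then
$\psi_y=\gamma_y^{-1}\delta\gamma_y$ and $v_y=\delta A_y$. The Maurer--Cartan
equation turns \eqref{eq:omega} into
\[
 \omega=-\delta\Bigl(\sum_y\Res_y\Tr(A_y\psi_y)\Bigr)+\lambda\beta,\qquad
 \beta(\psi,\psi')=\sum_y\Res_y\Tr(\psi'_y\,\dd\psi_y).
\]
The form $\beta$ is the left invariant form of the Kac--Moody cocycle, so it is
skew-symmetric and closed.

In the setting of \cite{IK} and for $\lambda\ne0$, the formal connection at an
irregular pole is rigid. So tangent vectors have cocycles vanishing there to
high order. For these the local term $\Xi$ of \cite[Section 4.1]{IK} is zero, as
it always is at simple poles. The remaining term is \eqref{eq:omega}, up to sign
and the degree of the cover. The forms therefore agree up to this constant
everywhere, by density.
\end{proof}

\subsection{The isomonodromic two-form}

We measure the failure of a vector field to be isomonodromic by a curvature
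class.

Let $W$ be a section of $\Theta_{\cM/V}$ over an affine open set. Since
$\widetilde\cC\to\cM$ is log smooth, $W$ lifts locally to a logarithmic vector
field $\widetilde W$ tangent to the marked sections. On the completion at a point
$y$ of $\widetilde\cC$, put
\[
 \widehat L_y=\bigoplus_q\bigl(L'_q+\widetilde W(q)\bigr),
\]
where $L'_q$ is a regular first order operator on $E_q$ with symbol
$\lambda\widetilde W$ which preserves the flags. Since equivalent exponents have
regular difference, $\widehat L_y$ is well defined modulo $\widehat\cP_y$. Call a
meromorphic operator $L$ with symbol $\lambda\widetilde W$ \emph{admissible} if
$L-\widehat L_y\in\widehat\cP_y$ at all closed points $y$.

\begin{Lem}\label{lem:adm}
Admissible operators exist Zariski locally.
\end{Lem}

\begin{proof}
Let $\mathcal A$ be the sheaf of pairs $(a,L)$, where $a\in\cO$, the operator $L$
has symbol $a\lambda\widetilde W$, and $L-a\widehat L_\eta\in\widehat\cP_\eta$ at
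every point $\eta$ of codimension one. Only finitely many $\eta$ prescribe a
nonzero principal part, so $\mathcal A$ is coherent. By normality,
\[
 0\longrightarrow\cP\longrightarrow\mathcal A\longrightarrow\cO
\]
is exact.

Being defined as a kernel, $\mathcal A$ commutes with completion at a closed
point $y$. The decomposition at $y$ refines the one at each generization $\eta$,
and $\widetilde W(q-q')$ is regular at $\eta$ when $q\sim_\eta q'$. Therefore
$(1,\widehat L_y)\in\widehat{\mathcal A}_y$. By faithful flatness
$\mathcal A\to\cO$ is surjective, and any preimage of $1$ is admissible.
\end{proof}

Choose lifts $\widetilde W_i$ and admissible operators $L_i$ on an open covering.
For a relative vector field $\eta$ put
\begin{equation}\label{eq:curv}
 v_i(\eta)=[L_i,\nabla(\eta)]-\lambda\nabla([\widetilde W_i,\eta]),\qquad
 \psi_{ij}=L_i-L_j+\nabla(\widetilde W_j-\widetilde W_i).
\end{equation}
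If $L_i$ is replaced by $\widehat L_y$, the terms containing $q$ cancel in both
expressions. The first becomes a diagonal section of $\cN$; its residue is
strictly triangular because $W(\tau)=0$. The second becomes a section of $\cP$.
Adding $\phi\in\cP$ to $L_i$ subtracts $\nabla\phi$ from $v_i$. Hence
\[
 v_i\in\cF_+^1,\qquad\psi_{ij}\in\cF^0_+,\qquad v_j-v_i=\nabla\psi_{ij}.
\]
The class $\Phi(W)$ of this cocycle is independent of the choices, hence
$\Gamma$-invariant. We obtain an $\cO_\cM$-linear map
\[
 \Phi\colon\Theta_{\cM/V}\longrightarrow\Theta_{\cM/S}.
\]

For vertical $W$ we have $\Phi(W)=\lambda W$. It suffices to see this on the
interior, where we can take $L_i$ to be $\lambda$ times differentiation in the
trivializations of Proposition~\ref{prop:tangent}. So
\[
 \mathsf L\xi=\lambda W-\Phi(W),\qquad W\text{ any lift of }\xi,
\]
is well defined on all of $\cM$, and $\dd\pi\circ\mathsf L=\lambda$.

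\begin{proof}[Proof of Theorem~\ref{thm:iso}]
On the interior and for $\lambda\ne0$, the equation $\Phi(W)=0$ says that
$\nabla$ extends flatly in the direction $W$, with the same formal decomposition
and with polar parts $\dd q$. This is the definition of an isomonodromic
direction. Moreover
\begin{equation}\label{eq:Omega}
 \Omega(W,W')=\lambda^{-2}\omega(\Phi W,\Phi W').
\end{equation}

We next prove integrability and closedness on this dense open set. Fix
$(\lambda,\tau)$, and trivialize $U$ and the discs equivariantly over an
infinitesimal neighbourhood of $b\in B^\circ$. The curve is then reglued by
automorphisms $\exp\eta_y$, and the exponents become $q+q_1$, with $\eta_y$ and
$q_1$ nilpotent.

Given local data over $b$, keep the connection on $U$ and add $\sum e_q\,\dd q_1$
on the discs. Compose the gluing maps with the finite series
\[
 \exp\bigl(\lambda^{-1}\nabla(\eta_y)\bigr)\quad\text{and}\quad
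 \exp\bigl(-\lambda^{-1}\textstyle\sum q_1e_q\bigr).
\]
This operation is reversible, so it identifies $M$ formally with the product of
its fibre and the base. Along the slices the pieces are flat in all directions
and the gluing maps are horizontal. The slices are therefore tangent to
$\ker\Phi$.

The identification preserves \eqref{eq:omega}. The second series conjugates the
cocycles by a matrix which commutes with $v_y$. For the first series,
differentiate along $\exp(s\eta_y)$. In the frame of the disc, $(\psi_y,v_U)$
changes by $\pm(-\phi,\nabla\phi)$, where $\phi=\lambda^{-1}v_U(\eta_y)$. After
integration by parts, the change of \eqref{eq:omega} is
\[
 \pm\Res\Tr(v_U\phi'-\phi v'_U)=0 .
\]
So $\Omega$ is formally the pullback of $\omega$ from one fibre. This proves (1)
and the closedness in (2).

Now let $\lambda=0$ on the interior, and write $\theta=\nabla$. Choose lifts
$\xi_U,\xi_y$ of $\xi$ to $C$ along $U$ and along the discs, tangent to the
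sections. We can take $L_U=0$ and $L_y=\sum\xi_y(q)e_q$. By \eqref{eq:curv},
$\mathsf L\xi$ is represented by
\[
 v=0,\qquad\psi_y=\sum_q\xi_y(q)e_q-\theta(\xi_y-\xi_U).
\]
By \eqref{eq:omega}, $\omega(\mathsf L\xi,\cdot)$ is the relative differential of
\begin{equation}\label{eq:ham}
 H_\xi=\sum_y\Res_y\Bigl(\sum_q\xi_y(q)\Tr(\theta|_{E_q})
 -\frac12\,\iota_{\xi_y-\xi_U}\Tr(\theta^2)\Bigr).
\end{equation}
Together with (1), this proves (3).

Two cocycles with $v=0$ pair to zero. So the regular function
$\omega(\Phi W,\Phi W')$ vanishes on the interior of $\{\lambda=0\}$. By
Proposition~\ref{prop:smooth} this divisor is reduced and its interior is dense.
Hence \eqref{eq:Omega} has at most a simple pole, which completes (2).
\end{proof}

\section{Completeness of the family}\label{sec:complete}

\subsection{Construction of the parameter space}\label{sec:cone}

Start with a family over $T$. By stable reduction for admissible $\Gamma$-covers
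\cite{ACV} and resolution of singularities, there is a dominant generically
finite $T'\to T$ with the following property. It has a smooth projective
compactification $B_0$, with simple normal crossing boundary, over which the
curve extends as in Definition~\ref{def:model}~(i). For a constant curve we
simply compactify $T$.

Let $\kappa$ be the factorial of the largest pole order. After a finite Kawamata
cover \cite[Proposition 4.1.12]{Laz}, the divisors of all the leading
coefficients are divisible by $\kappa$. For a divisor $D_0$ supported on the
boundary, consider the line bundle
\[
 B_1=\Spec\bigoplus_{n\ge0}\cO(nD_0)\,t^n\longrightarrow B_0 .
\]
If $q-q'=\sum_{j\le k}a_jz^{-j}$, then for $t^\kappa(q-q')$ we have, up to units,
\begin{equation}\label{eq:cone}
 \rho=t^{\kappa/k}a_k^{1/k},\qquad b_j=t^{\kappa(k-j)/k}a_ja_k^{-j/k}.
\end{equation}
Choose any $D_0$ for which these functions and the coefficients of the
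$t^\kappa q$ are regular; every sufficiently large $D_0$ will do.

Finally, blow up boundary strata to principalize the finitely many monomial
ideals which express the comparabilities in Definition~\ref{def:model}~(iii)
\cite{Go}. The result $B\to B_1$ is projective and equivariant, so $B$ is
semiprojective. This proves Theorem~\ref{thm:complete}~(1).

The last two steps apply also when $B_0$ is any base with a nodal model, not
necessarily projective, and $D_0=0$. Then $B=B_0\times\Gm$ where $t\ne0$.

In both situations let $\Gm$ act with weight $1$ on $t$ and with weight $\kappa$
on $V$ and $p$. It acts on $\cC$, $\cD$, $N$ and $\cM$.

\subsection{Limits under scaling}

\begin{Prop}\label{prop:limits}
In both situations of Section~\ref{sec:cone}:
\begin{enumerate}
\item[\textup{(1)}] every point of $\cM$ has a limit as $c\to0$;
\item[\textup{(2)}] the fixed locus of $\cM$ is proper over $B_0$;
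\item[\textup{(3)}] $\cM\to S$ is surjective unless $\cM$ is empty.
\end{enumerate}
\end{Prop}

\begin{proof}
Since $\cM\to N$ is proper, limits may be constructed in $N$.

(1) Let $F$ lie over $s$, and pull back $\cC$ along the extended orbit map
$\mathbb A^1\to S$. Over $\Gm$ it is $\cC_s\times\Gm$. At a generic point $\eta$
of the special fibre, the projection to $\cC_s$ extends to the discrete valuation
ring $\cO_\eta$. Let $y$ be the image of $\eta$. The image of
$F_y\otimes\cO_\eta$ is a lattice. Its completion is the sum of the images of the
$F_q$ of Corollary~\ref{cor:dec}. On these, $\cD$ acts through $\cO[p_q]$ with
$p_q=c^\kappa\nabla_q(\vartheta)$. So the lattice is $\cD$-stable, and
Lemma~\ref{lem:langton} applies.

For (2) and (3), let $Z\subset B\times\{0\}\subset S$ be the reduced preimage of
the zero section of $B_1$. It is connected and proper over $B_0$, and it contains
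the limit of every point of $S$. On $Z$ all exponents have zero coefficients, and
by \eqref{eq:cone} the $b_j$ with $j<k$ vanish.

Call an object over a point of $Z$ \emph{nilpotent} if, at each generic point of
the curve, each block is a sum of pieces on which $p_q$ is nilpotent for some $q$
in its class. On the components of $C$ this means that the Higgs field is
nilpotent. A nilpotent operator preserves a lattice. So, by
Lemma~\ref{lem:langton}, nilpotent objects extend over all discrete valuation
rings mapping to $Z$.

Let $s$ be a geometric point of $Z$. On a bubble with coordinate $u$, every
$\vartheta(q-q')$ within a class is a monomial $\gamma u^{-k}$, possibly zero.
The nonzero monomials of one class have the same $k$, since their differences are
again monomials. An eigenvalue $\phi(u)$ of $p_q$ on this block is bounded at
$u=\infty$. By Corollary~\ref{cor:dec}, it satisfies
\begin{equation}\label{eq:eig}
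 \phi(u)=\vartheta(q'-q)+O(1)\qquad(u\to0)
\end{equation}
for some $q'$ in the class. If all the monomials of the class vanish, the
eigenvalues are therefore constant.

(2) For a fixed object the set of eigenvalues is invariant under the action. On
the components of $C$, and on blocks whose monomials all vanish, the eigenvalues
are multiplied by $c^\kappa$, so they are zero. On the other blocks,
homogeneity of the monomials forces the action to be
\begin{equation}\label{eq:rot}
 \phi(u)\longmapsto c^\kappa\phi(c^{\kappa/k}u).
\end{equation}
By \eqref{eq:eig} this tends to $\vartheta(q'-q)$ as $c\to0$. So fixed objects
are nilpotent, and the closed fixed locus satisfies the valuative criterion over
$Z$.

(3) We first show that, if $s\in Z$ lies in $\pi(\cM)$, then the image of $\cM$
in $N$ contains a nilpotent object over $s$. The algebra $\cD_s$ is commutative.
By Lemma~\ref{lem:D}, near the chain at $x$ its spectrum is the union of open
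copies of the total space of $\cK^{\log}$, one for each $q$. They are glued by
$p_q=p_{q'}+\vartheta(q'-q)$ wherever this function is regular.

Let $\Gm$ act on the $q$-th copy as follows. It multiplies $p_q$ by $c^\kappa$.
It rotates a bubble as in \eqref{eq:rot} if the class of $q$ has a nonzero
monomial there, and it fixes the other components. These actions respect the
gluing and commute with $\Gamma$. They preserve the generic ranks and Euler
characteristics of all submodules, so they define an action on $N_s$.

The same rotations can be applied blockwise to the local data (D1)--(D3) of a
Gieseker point, leaving the inserted chains fixed. By
Proposition~\ref{prop:smooth}, the action therefore preserves the closed image of
$\cM_s$. By \eqref{eq:eig} the eigenvalues stay bounded as $c\to0$. So
Lemma~\ref{lem:langton} gives a limit, and this limit is nilpotent.

It follows that $Z\cap\pi(\cM)$ is stable under specialization. It is open by
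flatness and nonempty by (1), so it equals $Z$. An invariant open subset of $S$
containing $Z$ is all of $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (2)]
Apply Proposition~\ref{prop:limits}~(3), taking the given base as $B_0$. Use on
$t=1$ the polarization induced from the larger family. The restriction to $t=1$
is then the space of Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Part (1) was proved in Section~\ref{sec:cone}. Part (2) is
Proposition~\ref{prop:limits} for projective $B_0$.

For (3) we use \cite[Theorem 11.2]{Si2}. It states that if a quasi-projective
$\Gm$-scheme has a linearized ample line bundle, a proper fixed locus and all
limits at $0$, then the points without a limit at $\infty$ form an open set with
a separated proper geometric quotient. A linearized ample bundle exists because
$\cM$ is normal. Interior points have no limit at $\infty$, and their quotient is
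the slice $t=1$. This is the moduli space over $T'\times V$.
\end{proof}

\end{document}
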